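# Exact estimates of the best approximation of classes of differentiable functions by trigonometric polynomials in $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equalities of Bohr, Favard, Akhiezer–Krein and Nikol'skii, classical in $L_\infty$ and $L_1$, are extended to the whole scale of $L_p$ spaces. Let $r\ge1$, $\beta\in\mathbb Z$ and $1\le q\le p\le\infty$. For every $n$ we find the best approximation in $L_q$ of the class $\mathbf W^{r,\beta}_{p,0}$ by trigonometric polynomials of degree less than $n$, and the sharp constant in the Bohr–Favard inequality. Both equal $\Lambda n^{-r}$, where $\Lambda$ is the norm of the integration operator on functions that change sign under the shift by $\pi$. Closed formulas are given for $p=\infty$ and for $r=\beta=1$. It follows that trigonometric polynomials are optimal, in Kolmogorov's sense, for the Sobolev classes $W^r_p$ in $L_q$.

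**Keywords:** Nikol'skii's theorem, Bohr–Favard inequality, best approximation, convolution classes, Kolmogorov widths.

## 1. Introduction

Functions are real and, unless stated otherwise, $2\pi$-periodic. The norms $\|f\|_p$, the pairing $\langle f,g\rangle$ and convolution are taken with respect to the normalized measure $dx/2\pi$. We write $1/p+1/p'=1$ and $t^{\langle s\rangle}=|t|^s\operatorname{sign}t$. A function is *antiperiodic* if $f(x+\pi)=-f(x)$.

Let $\mathcal T_n$ be the space of trigonometric polynomials of degree at most $n-1$, and let $E_n(f)_q$ be the distance from $f$ to $\mathcal T_n$ in $L_q$. Let $H_p^0$ be the unit ball of $L_p$ and $H_p^n=\{\varphi\in H^0_p:\varphi\perp\mathcal T_n\}$. Following Zastavnyi [17], put
$$
\psi_{r,\beta}(t)=\sum_{k=1}^\infty\frac{2\cos(kt-\beta\pi/2)}{k^r},\qquad I_{r,\beta}\varphi=\varphi*\psi_{r,\beta},\qquad \mathbf W^{r,\beta}_{p,n}=I_{r,\beta}H^n_p .
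$$
For $r\in\mathbb N$, the choices $\beta=r$ and $\beta=r+1$ give the Sobolev classes and their conjugates.

**Theorem 1.1** (Bohr [2], Favard [6], Akhiezer and Krein [1], Nagy [10], Nikol'skii [11]). *Let $r>0$, $\beta\in\mathbb Z$, $n\in\mathbb N$, and let $p=1$ or $p=\infty$. Then for $s=0,\dots,n$*
$$
\sup_{f\in\mathbf W^{r,\beta}_{p,s}}E_n(f)_p=\sup_{f\in\mathbf W^{r,\beta}_{p,n}}\|f\|_p=\frac4{\pi n^r}\sum_{k=0}^\infty\frac{(-1)^{k(\beta+1)}}{(2k+1)^{r+1}}. \tag{1.1}
$$

The proof reduces both quantities to $E_n(\psi_{r,\beta})_1$, which is found from Nikol'skii's condition $A_n^*$. Dzyadyk [5] treated all real $\beta$. Zastavnyi [17] weakened condition $A_n^*$ and computed the errors of many convolution operators. For recent work on other kernels and on the sphere, see Serdyuk [14] and Solyanik [15]. All these results concern $L_1$ and $L_\infty$. For $1<p<\infty$, approximation of the kernel in $L_1$ gives only an upper bound.

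For other pairs $(p,q)$ few exact values of $\sup E_n(f)_q$ and $\sup\|f\|_q$ are available (see [7]). The case $p=q=2$ follows from Parseval's identity. For integer $r$, Taikov [16] found the first quantity when $q=1$ and, dually, the second when $p=\infty$. To our knowledge, neither was known for general $n$ when $p=q\notin\{1,2,\infty\}$, even for the first derivative.

In §2 we state the solution of both problems for all $q\le p$, $r\ge1$ and $\beta\in\mathbb Z$, together with a consequence for widths and some examples. Auxiliary statements are collected in §3. The theorems are proved in §4.

## 2. Best approximation of the classes $\mathbf W^{r,\beta}_{p,n}$ in $L_q$

### 2.1. Nikol'skii's equalities for $q\le p$

**Definition 2.1.** Put
$$
\Lambda^{r,\beta}_{p,q}=\sup\{\|I_{r,\beta}\varphi\|_q:\ \|\varphi\|_p\le1,\ \varphi\text{ is antiperiodic}\}.
$$

**Theorem 2.1.** *Let $r\ge1$, $\beta\in\mathbb Z$, $1\le q\le p\le\infty$ and $n\in\mathbb N$. Then for $s=0,\dots,n$*
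$$
\sup_{f\in\mathbf W^{r,\beta}_{p,s}}E_n(f)_q=\sup_{f\in\mathbf W^{r,\beta}_{p,n}}\|f\|_q=\frac{\Lambda^{r,\beta}_{p,q}}{n^r}. \tag{2.1}
$$
*Moreover, every $\varphi\in L_p$ satisfies the sharp inequality*
$$
E_n(I_{r,\beta}\varphi)_q\le\Lambda^{r,\beta}_{p,q}\,n^{-r}E_n(\varphi)_p. \tag{2.2}
$$
*In Definition 2.1 it suffices to take even $\varphi$ that do not increase on $(0,\pi)$.*

**Remark 2.1.** The condition $q\le p$ cannot be relaxed. For $q>p$ both suprema are known to be at least of order $n^{-r+1/p-1/q}$. The cases $r<1$ and $\beta\notin\mathbb Z$ are not considered here.

**Remark 2.2.** The proof does not approximate the kernel. We compare a given function with all shifts and rescalings of one extremal, and count the intersections with nonnegative weights. This adapts three classical devices: Weierstrass's fields of extremals, Crofton's averaging, and the Sturm–Hurwitz theorem. For conjugate and fractional classes we also use the generalized Cauchy–Riemann system of Muckenhoupt and Stein [9]; see also Caffarelli and Silvestre [4].

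### 2.2. Widths of Sobolev classes

For $r\in\mathbb N$, let $W^r_p$ consist of all $f$ with $f^{(r-1)}$ absolutely continuous and $\|f^{(r)}\|_p\le1$. The Kolmogorov width $d_N(W^r_p,L_q)$ is the infimum, over $N$-dimensional subspaces of $L_q$, of the deviation of $W^r_p$ from the subspace.

**Theorem 2.2.** *Let $r,n\in\mathbb N$, $1<q<\infty$ and $q\le p\le\infty$. Then*
$$
d_{2n-1}(W^r_p,L_q)=d_{2n}(W^r_p,L_q)=\Lambda^{r,r}_{p,q}\,n^{-r},
$$
*and both widths are attained by $\mathcal T_n$.*

**Remark 2.3.** For $q=1$, $p=q=2$ and $q=\infty$ this statement is classical, as is the value of $d_{2n}$ for $p=\infty$; see [7, 12]. Buslaev and Tikhomirov [3] described widths for $q\le p$ through nonlinear spectra. Our lower bound follows their method and is included for completeness. What is new is the optimality of $\mathcal T_n$, and with it the value of the odd widths.

### 2.3. Examples

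The constants below are computed at the end of §4.1.

**Example 2.1.** Let $p=\infty$. For all $r\ge1$, $\beta\in\mathbb Z$ and $1\le q\le\infty$,
$$
\Lambda^{r,\beta}_{\infty,q}=\frac4\pi\Big\|\sum_{k=0}^\infty\frac{\sin((2k+1)x-\beta\pi/2)}{(2k+1)^{r+1}}\Big\|_q. \tag{2.3}
$$
For $q=2$ this gives the exact error of Fourier sums on $\mathbf W^{r,\beta}_{\infty,0}$:
$$
\frac{2\sqrt2}{\pi n^r}\Big(\sum_{k=0}^\infty(2k+1)^{-2r-2}\Big)^{1/2}.
$$
For the Lipschitz class $W^1_\infty$ it gives $\sup E_n(f)_q=\frac{\pi}{2n}(q+1)^{-1/q}$.

**Example 2.2.** Let $r=\beta=1$ and $1<q\le p<\infty$. With $\mathrm B$ the beta function,
$$
\Lambda^{1,1}_{p,q}=\frac\pi2\,\frac{(p')^{1/q}\,q^{1/p'}\,(p'+q)^{1/p-1/q}}{\mathrm B(1/p',1/q)}. \tag{2.4}
$$
Up to scaling, this is Schmidt's constant [13] for functions vanishing at an end of an interval. In particular, the following inequalities are sharp for every $n$:
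$$
E_n(f)_p\le\frac{p\sin(\pi/p)}{2(p-1)^{1/p}}\,\frac{\|f'\|_p}{n},\qquad
\|f\|_p\le\frac{p\sin(\pi/p)}{2(p-1)^{1/p}}\,\frac{\|f'\|_p}{n}\quad(f\perp\mathcal T_n).
$$
For $p=4$ the constant is $1.074\ldots$, whereas approximation of the kernel gives $\pi/2$.

## 3. Auxiliary statements

### 3.1. The extremal function

Let $\mathcal C$ be the cone of even antiperiodic functions in $L_1$ that do not increase on $(0,\pi)$. On even antiperiodic functions define
$$
Jf(x)=\int_0^{\pi/2-x}f(t)\,dt,\qquad M_s=I_{s,0}\ \ (s>0),\qquad M_0=\mathrm{id}.
$$
For odd $k$, these operators multiply $\cos kx$ by $(-1)^{(k-1)/2}/k$ and by $k^{-s}$. So they commute and are symmetric. Also $(Jf)'(x)=f(x+\pi/2)$.

Put $T=M_r$ for even $\beta$ and $T=JM_{r-1}$ for odd $\beta$. Then $Tf$ differs from $I_{r,\beta}f$ only by a sign and a shift.

Every $f\in\mathcal C$ is a positive mixture of the functions $\chi_{(-t,t)}-\chi_{(\pi-t,\pi+t)}$, $0<t\le\pi/2$. The periodic heat kernel is even and strictly decreasing on $(0,\pi)$. Differentiating the convolution therefore gives:

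(H) *The heat operator sends a nonzero $f\in\mathcal C$ to a function in $\mathcal C$ whose derivative is negative on $(0,\pi)$.*

Since $k^{-s}=\Gamma(s/2)^{-1}\int_0^\infty e^{-tk^2}t^{s/2-1}dt$, the operator $M_s$, $s>0$, sends nonzero elements of $\mathcal C$ to elements of $\mathcal C$ that are positive on $[0,\pi/2)$. The same is clear for $J$, and hence holds for $T$. In addition, $Jf$ is concave on $[0,\pi/2]$ for $f\in\mathcal C$. Define
$$
\Lambda^*_{p,q}=\sup_{\varphi\in\mathcal C\cap H^0_p}\|T\varphi\|_q=\sup\{\langle T\varphi,g\rangle:\ \varphi\in\mathcal C\cap H^0_p,\ g\in\mathcal C\cap H^0_{q'}\}=\Lambda^*_{q',p'}. \tag{3.1}
$$

**Lemma 3.1.** **1.** *The number $\Lambda^*_{p,q}$ is a continuous function of $(1/p,1/q)$ for $1\le q\le p\le\infty$.*

**2.** *If $1<q<p<\infty$, there are continuous $\varphi_*,g_*\in\mathcal C$, positive on $[0,\pi/2)$, and a number $E>0$ such that*
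$$
g_*=(T\varphi_*)^{\langle q-1\rangle},\quad Tg_*=\varphi_*^{\langle p-1\rangle},\quad \|\varphi_*\|_p^p=\|T\varphi_*\|_q^q=E,\quad \Lambda^*_{p,q}=E^{1/q-1/p}. \tag{3.2}
$$

*Proof.* 1. Bounded $\varphi$ suffice in (3.1), which gives lower semicontinuity. Let $(p_k,q_k)\to(p,q)$ with $p>1$, and let $\varphi_k$ be almost extremal. Fix $s\in(1,p)$. A subsequence converges weakly in $L_s$ to some $\varphi\in\mathcal C\cap H_p^0$. Since $r\ge1$, we have $\psi_{r,\beta}\in L_{s'}$, so $T\varphi_k\to T\varphi$ uniformly. This gives upper semicontinuity. The point $p=q=1$ is covered by the symmetry in (3.1).

2. By the same compactness, the supremum $\Lambda^*=\Lambda^*_{p,q}$ is attained at some $\varphi$ with $\|\varphi\|_p=1$. For $g=(T\varphi)^{\langle q-1\rangle}\in\mathcal C$,
$$
(\Lambda^*)^q=\langle\varphi,Tg\rangle\le\|Tg\|_{p'}\le\Lambda^*\|g\|_{q'}=(\Lambda^*)^q .
$$
Equality in Hölder's inequality gives $Tg=(\Lambda^*)^q\varphi^{\langle p-1\rangle}$. As $p\ne q$, a suitable multiple of $\varphi$ satisfies (3.2). Continuity and positivity follow from these equations. ∎

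### 3.2. Functionals on loops

For the rest of §3 let $1<q<p<\infty$. We distinguish two cases.

**(A)** $r\in\mathbb N$ and $r-\beta$ is even. Put $m=r$, $a=0$ and $L=J$.

**(B)** Otherwise $r=m+a$, where $m\in\mathbb N$, $m-\beta$ is odd and $|a|<1$. Here $m\ge2$ if $a<0$. Put $L=M_{1+a}$.

In both cases $T=J^{m-1}L$. Define
$$
u_j(\theta)=(J^{m-j}\varphi_*)(\theta+j\pi/2)\ \ (0\le j\le m),\qquad v_j(\theta)=(J^{j-1}Lg_*)(\theta+j\pi/2)\ \ (1\le j\le m).
$$
The function $Lg_*$ is absolutely continuous, because $g_*$ has bounded variation and $\psi_{1+a,0}\in L_1$. Put $v_0=-v_1'\in L_1$. Then
$$
u_j'=u_{j+1},\quad v_{j+1}'=-v_j\ \ (j<m),\qquad v_m=u_m^{\langle p-1\rangle},\qquad u_jv_j\ge0,\qquad\langle u_j,v_j\rangle=E .
$$
Introduce the numbers
$$
\varepsilon=\frac1r\Big(\frac1q-\frac1p\Big),\qquad \kappa_j=\frac1p+(m-j)\varepsilon,\qquad h_\infty=r(1+\varepsilon)E .
$$
Thus $\kappa_0=1/q-a\varepsilon$, and $\kappa_j<1$ for $j\ge1$. Finally, put
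$$
h_j=\sum_{i=j+1}^mu_iv_i-\frac{|u_m|^p}{p},\qquad \omega_j=h_j+\kappa_ju_jv_j .
$$
We have $\omega_m=0$ and $h_{m-1}=|v_m|^{p'}/p'$. Downward induction gives
$$
h_j\ge0,\qquad \omega_j\ge0,\qquad h_j'=-u_{j+1}v_j\qquad(j<m). \tag{3.3}
$$
In case (A), $v_0=u_0^{\langle q-1\rangle}$, so $\omega_0'=0$. Taking the mean value, we obtain
$$
\omega_0=h_0+|u_0|^q/q\equiv h_\infty\qquad\text{in case (A)}. \tag{3.4}
$$

Consider a plane with polar coordinates $\zeta=(\lambda,\theta)$ and the measure $d\sigma=\lambda^\varepsilon d\lambda\,d\theta$. Put $U_j=\lambda^{\kappa_j}u_j(\theta)$. For $j<m$, the map $(U_j,U_{j+1})$ is an orientation-reversing homeomorphism onto $\mathbb R^2$. Indeed, after a shift of $\theta$ its components have the signs of $\cos\theta$ and $-\sin\theta$, and on each quadrant $|u_{j+1}|^{1/\kappa_{j+1}}/|u_j|^{1/\kappa_j}$ runs strictly monotonically through $(0,\infty)$.

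A *loop* is a continuous $2\pi$-periodic map $\gamma$ into this plane. Let $\operatorname{ind}(\gamma,\zeta)$ be its winding number about $\zeta$, and set
$$
X_j(\gamma)=\iint\operatorname{ind}(\gamma,\zeta)\,\omega_j(\theta)\,d\sigma-\int_0^{2\pi}(\lambda h_j)(\gamma(x))\,dx .
$$

**Lemma 3.2.** *Let $F$ be a nonconstant trigonometric polynomial, let $0\le j\le m$, and let $\gamma$ be a loop with $U_j\circ\gamma=F^{(j)}$. Then*
$$
X_j(\gamma)\le\frac1p\int_0^{2\pi}|F^{(m)}|^p\,dx .
$$

*Proof.* For $j=m$ this is an identity. Let $j<m$ and $f=F^{(j)}$, and define the loop $\tilde\gamma$ by $(U_j,U_{j+1})\circ\tilde\gamma=(f,f')$. By downward induction it suffices to prove
$$
X_j(\gamma)\le X_j(\tilde\gamma)=X_{j+1}(\tilde\gamma). \tag{3.5}
$$

Use the coordinates $c=U_j$, $b=U_{j+1}$, and put $b(x)=U_{j+1}(\gamma(x))$. The loop meets each line $\ell_c=\{U_j=c\}$ at most $2\deg F$ times, so its trace has measure zero. If $c$ is a regular value of $f$, counting the crossings of a ray gives
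$$
\operatorname{ind}(\gamma,(c,b))=\sum_{x:\ f(x)=c,\ b(x)>b}\operatorname{sign}f'(x),\qquad \sum_{x:\ f(x)=c}\operatorname{sign}f'(x)=0. \tag{3.6}
$$
For $c\ne0$, the angle $\theta$ is also a parameter on $\ell_c$, and $-\theta/c$ increases with $b$. We have
$$
\frac{d\lambda}{\lambda}=-\frac{u_{j+1}}{\kappa_ju_j}\,d\theta\ \text{ along }\ell_c,\qquad d\sigma=\frac{\lambda^{1+\varepsilon}}{\kappa_j|c|}\,dc\,d\theta. \tag{3.7}
$$

Let $\omega(\theta)$ be integrable, and let $R$ be a function on the plane with $dR=-\lambda^{1+\varepsilon}\omega\,d\theta/(\kappa_jc)$ along every $\ell_c$, $c\neq0$. By (3.6), (3.7) and Fubini's theorem,
$$
\iint\operatorname{ind}(\gamma,\zeta)\,\omega\,d\sigma=\int\sum_{f(x)=c}R(\gamma(x))\operatorname{sign}f'(x)\,dc=\int_0^{2\pi}R(\gamma(x))f'(x)\,dx. \tag{3.8}
$$
The last integral converges absolutely if $R$ is continuous, or if $R=0$ for $b=0$. The same formula holds for $\tilde\gamma$.

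First take $\omega=\omega_j-\omega_{j+1}=\kappa_ju_jv_j+(1-\kappa_{j+1})u_{j+1}v_{j+1}$. By (3.7) we may take $R=\lambda^{1-\kappa_{j+1}}v_{j+1}$. Since $\lambda(h_j-h_{j+1})=RU_{j+1}$ and $U_{j+1}\circ\tilde\gamma=f'$, formula (3.8) gives the equality in (3.5).

Next take $\omega=\omega_j$, with $R=0$ for $b=0$. Since $\omega_j\ge0$, the function $R$ is nondecreasing in $b$. Along $\ell_c$, (3.3) and (3.7) give
$$
d(\lambda h_j)=-\frac{\lambda u_{j+1}\omega_j}{\kappa_ju_j}\,d\theta=b\,dR .
$$
Fix $x$ with $f(x)\ne0$. On $\ell_{f(x)}$ the function $f'(x)R-\lambda h_j$ has differential $(f'(x)-b)\,dR$. It is therefore largest where $b=f'(x)$, that is, at $\tilde\gamma(x)$. Integrating in $x$ and using (3.8) gives the inequality in (3.5). ∎

### 3.3. Extension to the half-plane

This subsection is needed only in case (B). Put
$$
\mu_\pm(y)=\frac1{\Gamma(\frac{1\mp a}2)}\int_0^\infty e^{-t-y^2/(4t)}\,t^{-(1\pm a)/2}\,dt,\qquad \rho(y)=\frac{\Gamma(\frac{1-a}2)}{\Gamma(\frac{1+a}2)}\Big(\frac y2\Big)^a .
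$$
Up to power factors, $\mu_\pm$ are Macdonald functions. We have $\mu_\pm(0)=1$ and $\log\mu_\pm(y)\sim-y$ as $y\to\infty$. The substitution $t\mapsto y^2/(4t)$ gives $\mu_+'=-\mu_-/\rho$ and $\mu_-'=-\rho\mu_+$. Let $\Pi^\pm_y$ be the operators with multipliers $\mu_\pm(|k|y)$. They are averages of heat operators.

Put $z_0(\theta)=(T\varphi_*)(\theta-\pi/2)$ and $w_0=z_0^{\langle q-1\rangle}$. If $u_0\sim\sum c_k\cos k\theta$ and $w_0\sim\sum d_k\sin k\theta$, the definitions give
$$
z_0\sim\sum k^{-a}c_k\sin k\theta,\qquad v_0\sim\sum k^{-a}d_k\cos k\theta .
$$
Define functions of $(\theta,\eta)$ by
$$
u=\Pi^+_\eta u_0,\qquad z=\Pi^-_\eta z_0,\qquad v=\Pi^-_\eta v_0,\qquad w=\Pi^+_\eta w_0 .
$$
They are smooth for $\eta>0$ and decay exponentially, with all derivatives, as $\eta\to\infty$. With $\rho=\rho(\eta)$,
$$
u_\eta=-z_\theta/\rho,\qquad z_\eta=\rho u_\theta,\qquad v_\eta=-\rho w_\theta,\qquad w_\eta=v_\theta/\rho. \tag{3.9}
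$$
By (H), for $\eta>0$,
$$
\operatorname{sign}u=\operatorname{sign}v=\operatorname{sign}z_\theta=\operatorname{sign}\cos\theta,\qquad \operatorname{sign}z=\operatorname{sign}w=-\operatorname{sign}u_\theta=\operatorname{sign}\sin\theta. \tag{3.10}
$$

**Lemma 3.3.** *There is a function $h(\theta,\eta)$, continuous for $0\le\eta\le\infty$ and periodic in $\theta$, such that*
$$
dh=w\,dz-v\,du,\qquad h(\cdot,0)=h_0+|z_0|^q/q,\qquad h(\cdot,\infty)=h_\infty,\qquad h\ge h_0(0).
$$

*Proof.* The form $w\,dz-v\,du$ is closed by (3.9). Its $\theta$-component is odd and $\pi$-periodic, so a primitive $h$ is even and $\pi$-periodic in $\theta$. Note that $z_0'\in L_2$, since $r\ge1$. Hence $h_\theta$ tends in $L_1$ to $w_0z_0'-v_0u_1=(h_0+|z_0|^q/q)'$ as $\eta\to0$. It tends to $0$ as $\eta\to\infty$.

The mean $\bar h$ of $h$ over $\theta$ satisfies
$$
\bar h'(\eta)=\frac12\sum c_kd_kk^{-a}\cdot kD(k\eta),\qquad D=\mu_-^2/\rho-\rho\mu_+^2 .
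$$
Here $D$ is integrable and $D=(yD-a\mu_+\mu_-)'$, so $\int_0^\infty D=a$. The series $\frac12\sum c_kd_kk^{-a}$ converges absolutely to $\langle z_0,w_0\rangle=E$. Thus $h$ has uniform limits at both ends, and we can normalize it to have the stated value at $\eta=0$. Then
$$
h(\cdot,\infty)=(m-1/p+1/q)E+aE=h_\infty .
$$
Finally, (3.10) gives $h_\theta\ge0$ for $0<\theta<\pi/2$, and $h_\eta=vz_\theta/\rho\ge0$ for $\theta=0$. So $h\ge h(0,0)=h_0(0)$. ∎

Define the weight
$$
\omega(\theta,\eta)=h+\kappa_0uv-zw/q .
$$
The map $\eta\mapsto\omega(\cdot,\eta)\in L_1$ is continuous on $[0,\infty]$, with $\omega(\cdot,0)=\omega_0$ and $\omega(\cdot,\infty)=h_\infty$.

**Lemma 3.4.** *The weight $\omega$ is nonnegative.*

*Proof.* Let $Y=h+\alpha uv-\delta zw$. If $a\ge0$, take $\alpha=\kappa_0$ and $\delta=1/q$, so that $0<\alpha\le\delta<1$. If $a<0$, take $\alpha=\delta=1$.

Since $u_\theta z_\eta-u_\eta z_\theta=\rho u_\theta^2+z_\theta^2/\rho>0$, we may use $(u,z)$ as local coordinates for $\eta>0$. Then $h_u=-v$ and $h_z=w$, and (3.9) becomes $\mathcal Lh=0$, where $\mathcal L=\partial_u^2+\rho^2\partial_z^2$. Also $Y=h-\mathcal Dh$, where $\mathcal D=\alpha u\partial_u+\delta z\partial_z$. Direct differentiation gives
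$$
\mathcal LY=2\rho^2\Big(\frac{a\,\mathcal D\eta}{\eta}+\alpha-\delta\Big)h_{zz},\qquad \mathcal D\eta=\frac{\delta zu_\theta-\alpha uz_\theta}{\rho u_\theta^2+z_\theta^2/\rho}\le0,
$$
$$
(\alpha^2\rho^2u^2+\delta^2z^2)\,h_{zz}=\alpha uY_u-\delta zY_z+\big[\alpha(1-\alpha)uv+\delta(1-\delta)zw\big].
$$
If $a\ge0$, the coefficient of $h_{zz}$ in $\mathcal LY$ is nonpositive and the square bracket is nonnegative. If $a<0$, the square bracket vanishes. In either case $\mathcal LY+\mathbf b\cdot\nabla Y\le0$ for a smooth vector field $\mathbf b$.

By Hopf's strong minimum principle, $\inf Y$ is approached as $\eta\to0$ or $\eta\to\infty$. We have $uv\ge0$, $h_\infty\ge h_0(0)$ and, by (3.3), $h_0\ge h_0(0)$. Therefore
$$
Y\ge h_0(0)-(\delta-1/q)A^q,\qquad A:=\|z_0\|_\infty=(T\varphi_*)(0).
$$
For $a\ge0$ this proves the lemma, because $\omega=Y$.

Let $a<0$. Then $\kappa_0>1/q$, so
$$
\omega\ge\frac h{q'}+\frac Yq\ge h_0(0)-\frac{A^q}{qq'}. \tag{3.11}
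$$
Now $m\ge2$. For even antiperiodic $f$ we have $(JLf)(0)=\int_0^{\pi/2}fK\,dx$, where $K=L(\operatorname{sign}\cos)\in\mathcal C$. Taking $f=J^{m-2}\varphi_*$ gives
$$
A\le|u_2(0)|\int_0^{\pi/2}K\,dx .
$$
The function $T\varphi_*$ lies in $J\mathcal C$, so it is concave on $[0,\pi/2]$. Hence $g_*(x)\ge A^{q-1}(1-2x/\pi)^{q-1}$ there. Chebyshev's inequality for two nonincreasing functions gives
$$
|v_2(0)|=(JLg_*)(0)\ge\frac{A^{q-1}}q\int_0^{\pi/2}K\,dx .
$$
Consequently $h_0(0)\ge u_2(0)v_2(0)/p'\ge A^q/(qp')\ge A^q/(qq')$, and (3.11) finishes the proof. ∎

## 4. Proofs of the theorems

### 4.1. Proof of Theorem 2.1

Let $1<q<p<\infty$ and put $\lambda_n=n^{-1/\varepsilon}$. We first prove that every nonzero trigonometric polynomial $\varphi\perp\mathcal T_n$ satisfies
$$
\frac1p\|\varphi\|_p^p-\frac1q\|I_{r,\beta}\varphi\|_q^q\ \ge\ -\frac{\varepsilon}{1+\varepsilon}\,h_\infty\lambda_n=-\Big(\frac1q-\frac1p\Big)E\lambda_n. \tag{4.1}
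$$
Let $F\perp\mathcal T_n$ be the polynomial with $F^{(m)}=\varphi$.

**1) Case (A).** Here $I_{r,\beta}\varphi=\pm F$. Define $\gamma$ by $(U_0,U_1)\circ\gamma=(F,F')$, and let $\lambda(x)$ be the radius of $\gamma(x)$. By Lemma 3.2 and (3.4),
$$
\int_0^{2\pi}\Big(\frac{|\varphi|^p}p-\frac{|F|^q}q\Big)dx\ge h_\infty\int_0^\infty Q(s)\,ds, \tag{4.2}
$$
where
$$
Q(s)=s^\varepsilon\int_0^{2\pi}\operatorname{ind}(\gamma,(s,\theta))\,d\theta-\operatorname{mes}\{x:\lambda(x)>s\}.
$$

Fix $s>0$. On $\Omega=\{x\in[0,2\pi):|F(x)|<s^{1/q}u_0(0)\}$ define $\Theta(x)\in(0,\pi)$ by $F=s^{1/q}u_0(\Theta)$. Apart from finitely many points, $\lambda(x)>s$ exactly when $x\notin\Omega$ or $s^\varepsilon|\Theta'(x)|>1$.

By (3.6), for almost every $\theta\in(0,\pi)$ the winding numbers at $(s,\theta)$ and $(s,-\theta)$ add up to the number of $x\in\Omega$ with $\Theta(x)=\theta$ and $s^\varepsilon|\Theta'(x)|>1$. Therefore
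$$
Q(s)=\int_\Omega\max\{1,s^\varepsilon|\Theta'|\}\,dx-2\pi. \tag{4.3}
$$

For each $\tau$, the continuous function $F(x)-s^{1/q}u_0(nx+\tau)$ is orthogonal to $\mathcal T_n$. By the Sturm–Hurwitz theorem it has at least $2n$ zeros on a period. For all but finitely many $\tau\in[0,2\pi)$, these zeros lie in $\Omega$ and solve $\pm\Theta(x)-nx\equiv\tau\pmod{2\pi}$. Integrating their number over $\tau$ gives
$$
4\pi n\le\int_\Omega\big(|\Theta'-n|+|\Theta'+n|\big)\,dx=2\int_\Omega\max\{n,|\Theta'|\}\,dx .
$$
Since $\max\{1,s^\varepsilon t\}\ge\min\{1/n,s^\varepsilon\}\max\{n,t\}$ for $t\ge0$, formula (4.3) yields $Q(s)\ge-2\pi\max\{1-ns^\varepsilon,0\}$. Substituting this into (4.2) proves (4.1).

**2) Case (B).** Write $F=\sum_{k=n}^N\operatorname{Re}(a_ke^{ikx})$ and put
$$
F(x,y)=\sum\mu_+(ky)\operatorname{Re}(a_ke^{ikx}),\qquad G(x,y)=\sum k^{-a}\mu_-(ky)\operatorname{Im}(a_ke^{ikx}).
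$$
Then $G(\cdot,0)=\pm I_{r,\beta}\varphi$. From now on $\rho=\rho(y)$, and we have $F_y=-G_x/\rho$, $G_y=\rho F_x$.

Consider the resultant of $e^{iNx}F$ and $e^{iNx}G$ as polynomials of degree $2N$ in $e^{ix}$. At $y=0$ it is a polynomial in $\operatorname{Re}a_k$, $\operatorname{Im}a_k$, and it is nonzero for $F=\cos Nx$. By continuity, in proving (4.1) we may assume that it is nonzero at $y=0$ and that $a_n\ne0$. The resultant is continuous for $y\ge0$ and analytic for $y>0$. So each bounded interval contains only finitely many $y$ for which $F(\cdot,y)$ and $G(\cdot,y)$ have a common zero. Call these values exceptional.

*A family of loops.* With $\eta=\lambda^{-\varepsilon}y$, define functions of $(\lambda,\theta,y)$ by
$$
U=\lambda^{\kappa_0}u,\quad Z=\lambda^{1/q}z,\quad V=\lambda^{1-\kappa_0}v,\quad W=\lambda^{1/q'}w,\quad \mathcal H=\lambda h,\quad \omega=\omega(\theta,\eta).
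$$
A dot denotes $\lambda^{-\varepsilon}\partial_\theta$. From (3.9), Lemma 3.3 and $\kappa_0=1/q-a\varepsilon$ we get
$$
U_y=-\dot Z/\rho,\qquad Z_y=\rho\dot U,\qquad V_y=-\rho\dot W,\qquad W_y=\dot V/\rho, \tag{4.4}
$$
$$
d\mathcal H+V\,dU-W\,dZ=\omega\,d\lambda. \tag{4.5}
$$
Cross-differentiating (4.5) in $\lambda$ and $y$, and using (4.4), we find that for fixed $y>0$
$$
(\partial_y\omega)\,\lambda^\varepsilon d\lambda\wedge d\theta=\rho\,dW\wedge dU+\rho^{-1}dV\wedge dZ. \tag{4.6}
$$

Let $y>0$. By (3.9) and (3.10), $U_\lambda$ has the sign of $\cos\theta$ and $Z_\lambda$ has the sign of $\sin\theta$. Hence $\Delta:=U_\lambda\dot Z-\dot UZ_\lambda>0$, and $|U|+|Z|$ increases with $\lambda$ from $0$ to $\infty$. Thus $\Phi_y=(U,Z)$ is a proper local diffeomorphism of the punctured plane. It preserves the quadrants, so it has degree one and is a diffeomorphism.

The map $\Phi_0$ is a homeomorphism by the argument of §3.2. With $\Phi_y(0)=0$, the map $(\zeta,y)\mapsto(\Phi_y(\zeta),y)$ is a proper continuous bijection for $y\ge0$. Hence the loops
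$$
\gamma_y(x)=\Phi_y^{-1}(F(x,y),G(x,y))
$$
depend continuously on $y\ge0$. Their traces have measure zero, and their winding numbers are bounded by $2N$. By dominated convergence, the function
$$
X(y)=\iint\operatorname{ind}(\gamma_y,\zeta)\,\omega\,d\sigma-\int_0^{2\pi}\mathcal H(\gamma_y(x),y)\,dx
$$
is continuous on $[0,\infty)$. Since $U_0\circ\gamma_0=F$, Lemma 3.2 gives
$$
X(0)=X_0(\gamma_0)-\frac1q\int_0^{2\pi}|G(x,0)|^q\,dx\le2\pi\Big(\frac1p\|\varphi\|_p^p-\frac1q\|I_{r,\beta}\varphi\|_q^q\Big). \tag{4.7}
$$

*Monotonicity of $X$.* Let $y>0$ be nonexceptional. Then $\gamma_y(x)=(\lambda(x,y),\theta(x,y))$ is smooth and avoids the origin. The functions $U,Z,V,W$ vanish at the origin to infinite order. By (4.6) and Green's formula,
$$
\iint\operatorname{ind}(\gamma_y,\zeta)\,\partial_y\omega\,d\sigma=\int_0^{2\pi}(\rho WF_x+\rho^{-1}VG_x)\,dx=\int_0^{2\pi}(WG_y-VF_y)\,dx .
$$
The motion of the loop adds $\int\omega\lambda^\varepsilon(\lambda_y\theta_x-\lambda_x\theta_y)\,dx$ to the derivative of the double integral. By (4.5), the derivative of $\mathcal H(\gamma_y(x),y)$ is $\omega\lambda_y+WG_y-VF_y$. Altogether,
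$$
X'(y)=\int_0^{2\pi}\omega\,\big[\lambda_y(\lambda^\varepsilon\theta_x-1)-\lambda_x\lambda^\varepsilon\theta_y\big]\,dx .
$$
Differentiating $(U,Z)(\gamma_y(x),y)=(F,G)$ and using (4.4), we obtain
$$
\begin{pmatrix}U_\lambda&\dot U\\ Z_\lambda&\dot Z\end{pmatrix}
\begin{pmatrix}\lambda_x&\lambda_y\\ \lambda^\varepsilon\theta_x-1&\lambda^\varepsilon\theta_y\end{pmatrix}
=\begin{pmatrix}F_x-\dot U&-(G_x-\dot Z)/\rho\\ G_x-\dot Z&\rho(F_x-\dot U)\end{pmatrix}.
$$
Taking determinants and applying Lemma 3.4 gives
$$
X'(y)=-\int_0^{2\pi}\frac\omega\Delta\Big[\rho(F_x-\dot U)^2+\frac{(G_x-\dot Z)^2}\rho\Big]dx\le0 .
$$
So $X$ is nonincreasing on $[0,\infty)$.

*The limit as $y\to\infty$.* Since $a_n\neq0$, we have $\log(|F|+|G|)\sim-ny$ uniformly in $x$. Since $c_1>0$, for fixed $\lambda$ we have $\log(|U|+|Z|)\sim-\lambda^{-\varepsilon}y$ uniformly in $\theta$. As $|U|+|Z|$ increases with $\lambda$, it follows that $\lambda(x,y)\to\lambda_n$ uniformly. For large $y$ the curve $(F,G)$, and hence $\gamma_y$, winds $n$ times about the origin. Therefore
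$$
X(y)\to2\pi h_\infty\Big(\frac{n\lambda_n^{1+\varepsilon}}{1+\varepsilon}-\lambda_n\Big)=-2\pi\frac\varepsilon{1+\varepsilon}\,h_\infty\lambda_n .
$$
Together with (4.7), this proves (4.1).

**3) Conclusion.** Normalize $\varphi$ by $\|\varphi\|_p^p=E\lambda_n$. Then (4.1) gives $\|I_{r,\beta}\varphi\|_q^q\le E\lambda_n$. By (3.2) and homogeneity,
$$
\|I_{r,\beta}\varphi\|_q\le\Lambda^*_{p,q}\,n^{-r}\|\varphi\|_p,\qquad\varphi\perp\mathcal T_n. \tag{4.8}
$$
Part 1 of Lemma 3.1 extends (4.8) to all $1\le q\le p\le\infty$. Fejér means and Fatou's lemma extend it from polynomials to all $\varphi\in L_p$ orthogonal to $\mathcal T_n$. Antiperiodic functions are orthogonal to $\mathcal T_1$, so the case $n=1$ shows that $\Lambda^{r,\beta}_{p,q}=\Lambda^*_{p,q}$.

By duality, $E_n(f)_q=\sup\{\langle f,g\rangle:g\in H^n_{q'}\}$. For such $g$ and any $t\in\mathcal T_n$, (4.8) gives
$$
|\langle I_{r,\beta}\varphi,g\rangle|=|\langle\varphi-t,I_{r,\beta}g\rangle|\le\Lambda^*_{q',p'}\,n^{-r}\|\varphi-t\|_p .
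$$
With (3.1), this proves (2.2) and the upper bounds in (2.1).

Conversely, let $\varphi\in H_p^0$ be antiperiodic. Then $f(x)=n^{-r}(I_{r,\beta}\varphi)(nx)$ belongs to $\mathbf W^{r,\beta}_{p,n}$. The contraction $g\mapsto\frac1{2n}\sum_{j=0}^{2n-1}(-1)^jg(\cdot+j\pi/n)$ fixes $f$ and annihilates $\mathcal T_n$. Hence $E_n(f)_q=\|f\|_q=n^{-r}\|I_{r,\beta}\varphi\|_q$. Theorem 2.1 is proved. ∎

*Computation of the constants.* If $\varphi,g\in\mathcal C$ and $|\varphi|\le1$, then $\langle\varphi,Tg\rangle\le\langle\operatorname{sign}\cos,Tg\rangle$. So $\operatorname{sign}\cos$ is extremal for $p=\infty$, which is (2.3).

For $r=\beta=1$ and $q<p$, identity (3.4) reads $|u_0'|^p/p'+|u_0|^q/q=h_\infty=(1/p'+1/q)E$. Separating variables on $(0,\pi/2)$ gives
$$
\frac\pi2=\frac1q\,(qh_\infty)^{1/q}(p'h_\infty)^{-1/p}\,\mathrm B(1/p',1/q).
$$
Now (3.2) yields (2.4), and the case $p=q$ follows by continuity.

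### 4.2. Proof of Theorem 2.2

Write $\Lambda=\Lambda^{r,r}_{p,q}$. Since $\dim\mathcal T_n=2n-1$, Theorem 2.1 leaves only the bound $d_{2n}\ge\Lambda n^{-r}$ to be proved. Assume first that $1<q<p<\infty$.

**1) Periodic solutions.** Consider periodic solutions of
$$
g=(f^{(r)})^{\langle p-1\rangle},\qquad g^{(r)}=(-1)^rf^{\langle q-1\rangle}. \tag{4.9}
$$
The functions $f_{s,\tau}(x)=s^{1/q}u_0(s^{-\varepsilon}x+\tau)$ are solutions. Let $S$ denote the number of sign changes on a period. We show that every nonzero $2\pi$-periodic solution $f$ with $S(f)\le2n$ is one of them. The argument is of the kind used for cyclic systems by Mallet-Paret and Smith [8].

For two solutions with a common period and $0<t\le1$, Rolle's theorem gives
$$
S(f_1-tf_2)\le S(f_1^{(r)}-tf_2^{(r)})=S(g_1-t^{p-1}g_2)\le S\big(f_1-t^{(p-1)/(q-1)}f_2\big). \tag{4.10}
$$
Let $\nu$ count the components of the zero set on a period. If $d=f_1-f_2\not\equiv0$, the chain $S(d)\le\nu(d)\le S(d')\le\nu(d')\le\cdots$ returns to $S(d)$, as in (4.10). So $S(d)<\infty$ implies $\nu(d)=\nu(d')<\infty$. A common zero of $d$ and $d'$ would make $\nu(d')>\nu(d)$. Hence all zeros of $d$ are then simple.

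Taking $f_2=0$, we see that the zeros of $f$ are simple and $\nu(f')<\infty$. By (4.9), $f'$ cannot vanish on an interval, so it has finitely many zeros.

Now let $s^{-\varepsilon}$ be rational. On a common period, $S(f-tf_{s,\tau})=S(f)$ for small $t$. Iterating (4.10) and letting $t\to1$ gives $S(f-f_{s,\tau})<\infty$. Thus $f-f_{s,\tau}$ either vanishes identically or has only simple zeros.

Let $(\lambda(x),\theta(x))$ be the loop on which $(U_0,U_1)=(f,f')$. If $\lambda(x_0)=s$, then $f-f_{s,\tau}$ has a multiple zero at $x_0$ for some $\tau$. A nonconstant $\lambda(x)$ would take a value $s$ with $s^{-\varepsilon}$ rational. This would force $f=f_{s,\tau}$, whose radius is constant. So $\lambda(x)\equiv s$, and $\theta'=s^{-\varepsilon}$ wherever $f'\ne0$. Therefore $f=f_{s,\tau}$ with $s^{-\varepsilon}\in\{1,\dots,n\}$, and
$$
\|f\|_q\ge\Lambda n^{-r}\|f^{(r)}\|_p. \tag{4.11}
$$

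**2) Buslaev's iteration** (see [3]). Let $\varphi$ have mean zero and $\|\varphi\|_p=1$. Let $f_\varphi$ be its periodic $r$-th primitive of least $L_q$ norm. Then $f_\varphi^{\langle q-1\rangle}$ has mean zero. Let $g_\varphi$ be the periodic $r$-th primitive of $(-1)^rf_\varphi^{\langle q-1\rangle}$ of least $L_{p'}$ norm, and put $B\varphi=(g_\varphi/\|g_\varphi\|_{p'})^{\langle p'-1\rangle}$.

The function $B\varphi$ again has mean zero and norm one. The map $B$ is odd and continuous, and it does not increase $S$. Moreover,
$$
\|f_\varphi\|_q^q=\langle\varphi,g_\varphi\rangle\le\langle B\varphi,g_\varphi\rangle\le\|f_{B\varphi}\|_q\|f_\varphi\|_q^{q-1}.
$$
Hence $\|f_\varphi\|_q\le\|f_{B\varphi}\|_q$, with equality only if $B\varphi=\varphi$. The iterates $B^k\varphi$, $k\ge1$, are relatively compact in $C$, so their limit points are fixed points. At a fixed point, a multiple of $f_\varphi$ solves (4.9). By (4.11),
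$$
\lim_{k\to\infty}\|f_{B^k\varphi}\|_q\ge\Lambda n^{-r}\qquad\text{if }S(\varphi)\le2n. \tag{4.12}
$$

The set $\Sigma=\{\xi\in\mathbb R^{2n+1}:\sum|\xi_i|=2\pi,\ \sum\xi_i=0\}$ is a sphere of dimension $2n-1$. Let $\varphi_\xi$ equal $\operatorname{sign}\xi_i$ on consecutive intervals of lengths $|\xi_i|$. Given $\delta>0$, (4.12) and Dini's argument provide $k$ such that the functions $F_\xi=f_{B^k\varphi_\xi}\in W^r_p$ satisfy $\|F_\xi\|_q>\Lambda n^{-r}-\delta$ for all $\xi\in\Sigma$.

A subspace of dimension $2n$ from which $W^r_p$ has finite deviation contains the constants. The best approximant to $F_\xi$ from it, taken modulo constants, is an odd continuous map $\Sigma\to\mathbb R^{2n-1}$. By the Borsuk–Ulam theorem it vanishes at some $\xi$. For this $\xi$, the distance from $F_\xi$ to the subspace is $\|F_\xi\|_q$. This proves the lower bound.

**3) Limit cases.** For $p=q$, use $W^r_{p_1}\subset W^r_p$ with $p_1\downarrow p$, and Lemma 3.1. For $p=\infty$, fix a subspace containing the constants and let $p_k\to\infty$. Choose functions of mean zero in $W^r_{p_k}$ whose distance from the subspace is at least $\Lambda^{r,r}_{p_k,q}n^{-r}-1/k$. A subsequence converges uniformly to a function in $W^r_\infty$ at distance at least $\Lambda^{r,r}_{\infty,q}n^{-r}$. Theorem 2.2 is proved. ∎
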